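\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{Topological Fulde-Ferrell Ground State with Co-propagating Majorana Modes at Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a fully gapped topological Fulde-Ferrell superfluid is the unique mean-field ground state of fermions in a two-dimensional Raman lattice with a small Peierls phase and arbitrarily weak $s$-wave attraction. No ansatz is made for the order parameter: the plane wave is compared with every pairing field, including stripes, multiple-wave states, and vortex lattices. The Fermi curve need not be nested, and its mismatch may be an explicit finite fraction of the gap. We also solve for the Majorana modes at a hard wall. On a line in parameter space, their velocities at opposite boundaries are equal to leading order. The superfluid with co-propagating Majorana modes, previously found numerically among plane waves at strong attraction, is thus a global minimum of the mean-field energy at weak coupling.
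\end{abstract}

\maketitle

\section{Introduction}
Spin-orbit (SO) coupling together with broken inversion and time-reversal symmetries favors Fulde-Ferrell (FF) pairing, in which all Cooper pairs share one nonzero momentum. Such superfluids can be topological~\cite{Qu13,Zhang13,Cao14,Poon18}. For a two-dimensional (2D) Raman lattice, Deng {\it et al.}~\cite{Deng17} predicted a gapped topological FF phase, named tgFF-I, whose Majorana modes at opposite boundaries move in the same direction. It was obtained numerically, within a plane-wave ansatz, at an attraction of about eight times the hopping. Unidirectional Majorana modes also occur in gapless superconductors~\cite{Wong13,Daido17}, and a Majorana velocity can be reversed in gapped heterostructures with an imposed pair potential~\cite{Vela21,Bugajewski26}. When the pairing is spontaneous, however, the ansatz needs justification, since stripes and soliton lattices compete with the plane wave~\cite{Agterberg07,Dimitrova07,Gray26}. The proofs of uniform pairing in Refs.~\cite{Bach94,Frank12,Hainzl16,Deuchert18} concern dispersions that are even in momentum. Finite-momentum pairing has been obtained at weak coupling from exact nesting, in one dimension~\cite{Huang17} or by symmetry~\cite{Li26}, and exact topological ground states have been constructed for flat bands with designed interactions~\cite{Wu26}. These results leave open whether an ordinary on-site attraction selects a topological FF state, among all pairing fields, when the 2D Fermi curve is not nested.

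Here we show that it does. For the two-band model and energy functional of Ref.~\cite{Deng17}, we derive a lower bound on the energy of an arbitrary pairing field, uniform in the system size, which singles out one FF plane wave. We then find the Majorana velocities of this ground state and identify an explicit region in which it is of the tgFF-I type, however weak the attraction.

Section~\ref{model} defines the model. Section~\ref{ground} states the energy bound and evaluates its hypotheses. Section~\ref{edge} treats the Chern number and the edge modes. Experimental parameters are given in Sec.~\ref{exp}, and Sec.~\ref{concl} concludes. The energy bound is proved in Appendixes~\ref{appA}--\ref{appD}.

\section{Model and Hamiltonian}\label{model}
We consider the 2D lattice of Ref.~\cite{Deng17} with equal spin-conserving and spin-flip hoppings, $t_0=t$. Energies are measured in units of $2t$ and lengths in lattice constants. Including the chemical potential $\mu<0$, the Bloch Hamiltonian is
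\begin{align}
h_\phi(\bk)&=\sin\phi\sin k_x-\mu+{\bf d}\cdot{\boldsymbol\sigma},\label{h}\\
{\bf d}&=(\sin k_y,\,-\sin k_x,\,m-\cos\phi\cos k_x-\cos k_y),\nonumber
\end{align}
where $\phi$ is the Peierls phase and $m=-\delta/(4t)$ is set by the two-photon detuning $\delta$.

An on-site attraction of strength $U>0$ is decoupled in the pairing channel. For an arbitrary complex field $\Delta_\bj$ on an $L\times L$ box, the zero-temperature grand potential is, up to a constant,
\begin{align}
\Omega_L[\Delta]&=\frac1U\sum_\bj|\Delta_\bj|^2-\frac14\sum_n|E_n|.\label{Omega}
\end{align}
The $E_n$ are the eigenvalues of the Bogoliubov--de Gennes (BdG) Hamiltonian
\begin{equation}
\cH[\Delta]=\begin{pmatrix}h_\phi&\Delta\\ \Delta^\dag&-\tilde h_\phi\end{pmatrix},\quad
\tilde h_\phi(\bk)=\sigma_yh_\phi^*(-\bk)\sigma_y .\label{BdG}
\end{equation}
Restricting Eq.~(\ref{Omega}) to $\Delta_\bj\propto e^{i\bQ\cdot\bj}$ gives the functional minimized in Ref.~\cite{Deng17}.

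The following quantities refer to $\phi=0$. The two bands are $\xi=-|{\bf d}|-\mu$ and $\xi_+=|{\bf d}|-\mu>0$. The lower band has velocity $\bv=\nabla\xi$ and projector $P$. With $\tilde P(\bk)=\sigma_yP^*(-\bk)\sigma_y$, its pairing form factor $g\geq0$ is given by
\begin{equation}
g^2=\tr P\tilde P=(\sin^2k_x+\sin^2k_y)/|{\bf d}|^2 .
\end{equation}
We assume that the bands do not touch, and that $\xi=0$ defines a single contractible closed curve $\cF$ on which $\bv\neq0$ and $g>0$. We abbreviate
\begin{equation*}
\int f=\int\frac{d^2k}{(2\pi)^2}f,\qquad \oint f=\int_\cF\frac{dl}{(2\pi)^2|\bv|}f .
\end{equation*}
The gap scale is $\Delta_*=C_*e^{-1/(\nu U)}$, with $\nu=\frac12\oint g^2$. The constant $C_*$ is fixed in Appendix~\ref{appA} so that $\Delta_*$ is the weak-coupling order parameter at $\phi=0$.

\section{Fulde-Ferrell ground state}\label{ground}
To first order, half the energy difference of two atoms with momenta $\bQ/2\pm\bk$ is $\phi\sin k_x+\bQ\cdot\bv/2$. Let $\bQ_*$ minimize its mean square on $\cF$. The residual mismatch then satisfies
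\begin{equation}
a=\phi\sin k_x+\tfrac12\bQ_*\cdot\bv,\qquad \oint a\,\bv=0.\label{a}
\end{equation}
We measure the mismatch and the anisotropy of $\cF$ by
\begin{align}
r&=\frac{\max_\cF|a|}{\Delta_*\min_\cF g},\\
\lambda&=\min_{|\bp|=1}\frac{\oint(\bv\cdot\bp)^2}{2\nu\max_\cF[(\bv\cdot\bp)^2/g^2]} .
\end{align}
Since $\lambda>0$, we can always fix a number $r_0>0$ with
\begin{equation}
r_0<\frac14,\qquad \frac83\Big(\frac1\lambda-1\Big)r_0+15r_0^2\leq1.\label{crit}
\end{equation}

Our main result is the following. {\it There are constants $U_*,c,C>0$, depending only on $m$, $\mu$, and $r_0$, with this property. For every $U<U_*$ and every $\phi$ with $r\leq r_0$, there is a fully gapped self-consistent state $\Delta_0e^{i\bQ\cdot\bj}$, with $\bQ$ along $x$ and
\begin{equation}
\Delta_0=\Delta_*+o(\Delta_*),\qquad \bQ=\bQ_*+o(\Delta_*)\label{sol}
\end{equation}
as $U\to0$. If $\Omega_{\rm FF}$ is its bulk grand potential per site, then for all $L$ and all fields $\Delta_\bj$,}
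\begin{align}
\Omega_L[\Delta]\geq{}&L^2\Omega_{\rm FF}-CL+c\sum_\bj(|\Delta_\bj|-\Delta_0)^2\nonumber\\
&+c\sum_{\langle{\bf i}\bj\rangle}\big|\Delta_{\bf i}-e^{i\bQ\cdot({\bf i}-\bj)}\Delta_\bj\big|^2.\label{main}
\end{align}
The last sum runs over nearest-neighbor bonds, and $CL$ accounts for the boundary. Both sums vanish only for the FF state, up to a global phase. Larkin-Ovchinnikov stripes, multiple-wave states, vortex lattices, phase-separated states, and plane waves of any other momentum therefore have a strictly higher energy density. As a minimizer of the grand potential, the FF state also minimizes the energy at its own particle density.

The proof starts from the use of $|\cH|$ in the reference state as a Lagrange multiplier. This is the zero-temperature form of the relative-entropy method of Refs.~\cite{Frank12,Hainzl16,Deuchert18}. In the present problem, the mismatch and the interband pairing give $|\cH|$ an anomalous block, which depends on the phase of the condensate. We replace this block by a linear function of the {\it competing} pair amplitude. The resulting identity is gauge invariant, and its nonlinear terms can be bounded without any assumption on the competitor.

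To evaluate the hypotheses, let $M_\alpha=m-\cos k_\alpha$. At $\phi=0$ we have $|{\bf d}|^2=2-m^2+2M_xM_y$, so that on $\cF$
\begin{align}
M_xM_y&=\kappa\equiv(\mu^2+m^2-2)/2,\nonumber\\
\bv&=(M_y\sin k_x,\,M_x\sin k_y)/\mu.
\end{align}
The assumptions of Sec.~\ref{model} hold for $m=-1$ and $1<|\mu|<3$. This is the detuning $\delta=4t$ of Ref.~\cite{Deng17}, at any filling $0<n<1$. They also hold for
\begin{equation}
1<m<2,\qquad 2-m<|\mu|<m,\label{range}
\end{equation}
where $(m-1)^2<\kappa<m^2-1$ and $\cF$ encloses a hole pocket around $\bk=0$. In the range (\ref{range}), $M_x$ and $M_y$ vary on $\cF$ between $m-1$ and $M_F=\kappa/(m-1)$. Equation~(\ref{a}) gives
\begin{equation}
Q_{*x}=\frac{2|\mu|\phi}{\bar M},\qquad a=\phi\Big(1-\frac{M_y}{\bar M}\Big)\sin k_x,\label{Qa}
\end{equation}
where $\bar M=\oint M_y^2\sin^2k_x/\oint M_y\sin^2k_x$ lies strictly between $m-1$ and $M_F$. Thus, for $\phi\neq0$, the pair momentum is nonzero and no choice of it restores nesting.

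The ratio $|\bv|^2/g^2$ is a weighted mean of $M_x^2$ and $M_y^2$, so it is at least $(m-1)^2$. It is at most $\kappa$, because
\begin{equation*}
\mu^2(\kappa g^2-|\bv|^2)=(m^2-1-\kappa)(M_x-M_y)^2.
\end{equation*}
Fourfold symmetry then yields $\lambda\geq(m-1)^2/(2\kappa)$.

Of special interest below is the line $M_F=1$, on which we take
\begin{equation}
\mu=-\sqrt{m(2-m)},\qquad 3/2\leq m<2.\label{line}
\end{equation}
Here $\lambda\geq1/4$, so $r_0=1/10$ satisfies Eq.~(\ref{crit}). On $\cF$ we have $|\sin k_x|\leq|\mu|$, and hence $|a|\leq2(2-m)|\mu\phi|$. Also $|d_z|=|M_x+M_y-m|\leq(1-\sqrt{m-1})^2$, which gives $g^2=1-d_z^2/\mu^2>0.99$. Consequently, the bound (\ref{main}) holds on this line whenever
\begin{equation}
|\phi|\leq\frac{\Delta_*}{21(2-m)|\mu|}.\label{window}
\end{equation}
At the end of this window, $|\bQ_*|/\Delta_*\geq2/[21(2-m)]$, while $|\bv|$ remains of order one. For $m$ close to 2, the order parameter thus winds many times within a coherence length.

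\section{Co-propagating Majorana modes}\label{edge}
By Eq.~(\ref{low}) below, the smallest positive bulk eigenvalue is at least $[1-r-o(1)]\Delta_*\min_\cF g$. The gap stays open when $\phi$ and $\bQ$ are scaled to zero together at fixed $\Delta_0$. At the end of this path,
\begin{equation*}
\det\cH=(\mu^2+\Delta_0^2-|{\bf d}|^2)^2+4\Delta_0^2(d_x^2+d_y^2).
\end{equation*}
We can therefore rotate $\mu$ to zero at fixed $\mu^2+\Delta_0^2$ without closing the gap. As in Ref.~\cite{Qi10}, $\sigma_z\tau_z^0\tau_x\equiv\sigma_z\tau_x$ is then conserved, where $\tau_\alpha$ acts in particle-hole space. The Hamiltonian splits into two Chern insulators with $m$ replaced by $m_\pm=m\pm(\mu^2+\Delta_0^2)^{1/2}$. Each has Chern number of modulus one for $0<|m_\pm|<2$ and zero for $|m_\pm|>2$. Exactly one is nontrivial, both for $m=-1$ and in the range (\ref{range}). The ground state thus has Chern number $|{\cal C}|=1$.

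We now work in the range (\ref{range}) and impose a hard wall along $x$, keeping the bulk order parameter up to the wall. Let $\theta=Q_x/2$. Removing the FF phase by a gauge transformation gives
\begin{align}
\cH={}&(\sin\phi\sin\theta\cos k_x-\mu)\tau_z+\sin k_y\,\sigma_x\tau_z\nonumber\\
&+(m-\cos\phi\cos\theta\cos k_x-\cos k_y)\sigma_z\nonumber\\
&-\sin\theta\cos k_x\,\sigma_y+\Delta_0\tau_x+\hat v\sin k_x,\\
\hat v={}&\sin\phi\cos\theta-\cos\theta\,\sigma_y\tau_z+\cos\phi\sin\theta\,\sigma_z\tau_z.\nonumber
\end{align}
At $k_x=0$, $\cH$ anticommutes with $\sigma_x\tau_y$. This allows the usual reduction to two components~\cite{Ghosh10}: zero modes have the form $(\eta,i\gamma\sigma_x\eta)$ with $\gamma=\pm1$. We choose the spin basis in which $(\sigma_z,\sigma_x,\sigma_y)$ are the first, second, and third Pauli matrices, and write $\eta=(\alpha_n,\beta_n)$ on row $n$. Then
\begin{align}
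(M_0+\gamma\Delta_0)\beta_n-\beta_{n+1}&=(\mu'+\sin\theta)\alpha_n,\nonumber\\
(M_0-\gamma\Delta_0)\alpha_n-\alpha_{n-1}&=(\mu'-\sin\theta)\beta_n,\label{rec}
\end{align}
with $M_0=m-\cos\phi\cos\theta>0$ and $\mu'=\mu-\sin\phi\sin\theta$.

Solutions proportional to $\omega^n$ obey
\begin{equation*}
(M_0+\gamma\Delta_0-\omega)(M_0-\gamma\Delta_0-\omega^{-1})=\mu'^2-\sin^2\theta.
\end{equation*}
As $U\to0$, the roots approach $e^{\pm ik_F}$, where $(0,\pm k_F)\in\cF$. They are therefore complex conjugates, with $|\omega|^2=(M_0+\gamma\Delta_0)/(M_0-\gamma\Delta_0)$. The boundary condition is $\alpha_0=0$ for the half plane $n\geq1$ and $\beta_0=0$ for $n\leq-1$. It leaves one real solution for each $\gamma$. This solution is normalizable for $\gamma=-1$ in the first case and for $\gamma=+1$ in the second. Each boundary thus carries exactly one Majorana mode at $k_x=0$.

To find its velocity, we multiply the two lines of Eq.~(\ref{rec}) by $\alpha_n$ and $\beta_n$, subtract, and sum over $n$. The hopping terms cancel, leaving $\gamma\Delta_0\langle\sigma_z\rangle=\mu'\langle\sigma_y\rangle+\sin\theta$ for averages in $\eta$. The expectation value of $\hat v$ is then exactly
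\begin{align}
v_\gamma={}&\sin\phi\cos\theta+\cos\phi\sin\theta\,\langle\sigma_z\rangle\nonumber\\
&+\frac{\cos\theta}{\mu'}\big(\sin\theta-\gamma\Delta_0\langle\sigma_z\rangle\big).
\end{align}
As $U\to0$, the mode becomes a slowly decaying superposition of the Bloch waves at $(0,\pm k_F)$. Their interference term is smaller than the norm by a factor $O(\Delta_0)$. Hence $\langle\sigma_z\rangle\to d_z(0,k_F)/\mu=(M_F-1)/\mu$, and Eqs.~(\ref{sol}) and (\ref{Qa}) give
\begin{equation}
v_\gamma=-\phi\Big(\frac{M_F}{\bar M}-1\Big)-\gamma\Delta_*\frac{M_F-1}{\mu^2}+o(\Delta_*).\label{vel}
\end{equation}

At fixed $\phi/\Delta_*$ and small $U$, the two modes therefore co-propagate if
\begin{equation}
\frac{|\phi|}{\Delta_*}>\frac{\bar M\,|M_F-1|}{\mu^2(M_F-\bar M)},\label{typeI}
\end{equation}
and counter-propagate if the inequality is reversed. This is the weak-coupling boundary between the tgFF-I and tgFF-II phases of Ref.~\cite{Deng17}. On the line (\ref{line}), the spin at $(0,\pm k_F)$ lies in the plane and the right-hand side vanishes. There, {\it for every fixed nonzero $\phi/\Delta_*$ in the window (\ref{window}), the ground state is tgFF-I for all sufficiently small $U$, and $v_+/v_-\to1$}. The inequalities used have strict margins, so the tgFF-I ground state persists in a neighborhood of the line.

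Co-propagation concerns the self-conjugate modes at $k_x=0$. By the bulk-edge correspondence~\cite{Graf13}, the signed numbers of zero-energy crossings on the two boundaries are ${\cal C}$ and $-{\cal C}$. The boundary with the reversed Majorana mode must therefore have at least two further crossings, as also found in Refs.~\cite{Vela21,Bugajewski26}.

\section{Experimental feasibility}\label{exp}
No addition to the laser scheme of Ref.~\cite{Deng17} is needed. In that scheme $\phi=(\pi/\sqrt2)\sin\vartheta$, where $\vartheta$ is the tilt of the plane-wave Raman beam. Restoring units, a representative point on the line (\ref{line}) is
\begin{equation*}
t_0=t,\quad \delta=-6t,\quad \mu=-\sqrt3\,t,\quad 0<|\phi|\leq\frac{\Delta_*}{20t}.
\end{equation*}
The hole pocket then cuts the momentum axes at $\pm\pi/3$, and $\sqrt3<Q_{*x}/\phi<2\sqrt3$. In the weak-coupling limit, the bulk gap retains at least $90\%$ of its value at $\phi=0$. The price of weak coupling is an exponentially small gap. We have not estimated $U_*$, so the result does not certify a particular experimental interaction strength.

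\section{Conclusions}\label{concl}
We have proved that a gapped FF superfluid with unit Chern number minimizes the mean-field energy of a 2D Raman lattice over all pairing fields, despite imperfect nesting. In an explicit parameter region, its Majorana modes co-propagate at arbitrarily weak attraction. The energy bound uses only the assumptions of Sec.~\ref{model}, the evenness of the unperturbed bands, and the oddness of their first-order shift. It therefore also covers the lattice Rashba model with one Fermi curve, an out-of-plane Zeeman field, and a small in-plane field in place of $\phi$.

As in Ref.~\cite{Deng17}, Hartree-Fock terms and fluctuations are omitted. Condition (\ref{crit}) is sufficient but is not claimed to be sharp, and the strong-coupling phase diagram of that work lies outside our range.

\appendix
\begin{widetext}

\section{Plane-wave solution}\label{appA}
Throughout the appendixes, $c$, $C$, and the constants implied by $O(\cdot)$ and $\lesssim$ are independent of $U$, $\phi$, and the competing field. The symbol $o(\cdot)$ refers to $U\to0$.

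After a gauge transformation, the field $\Delta e^{i\bQ\cdot\bj}$ gives Eq.~(\ref{BdG}) with constant $\Delta$ and with $h_\phi$ replaced by $h(\bk)=h_\phi(\bk+\bQ/2)$. Call this matrix $\cH_0(\bk)$, and let $\phi,\bQ=O(\Delta)$. In a fixed neighborhood of $\cF$, its two middle eigenvalues are separated from the other two. A smooth unitary $1+O(\Delta)$ then decouples the range of $P\oplus\tilde P$ from the upper particle and hole bands. With phases chosen so that the overlap of the two lower-band spinors is $g$, the low-energy block is
\begin{equation}
A+\xi\tau_z+\Delta g\tau_x+O(\Delta^2),\qquad A=\phi\sin k_x+\tfrac12\bQ\cdot\bv.\label{low}
\end{equation}
The error bound also holds for $\bk$ derivatives. The spectrum is gapped for small $\Delta$ if $|A|/(\Delta g)$ stays below a constant less than one on $\cF$.

Let $\xi_1(\bk)$ be the lower eigenvalue of $h(\bk)$, and set $\xi_2(\bk)=\xi_1(-\bk)$. Then $\bar\xi=(\xi_1+\xi_2)/2=\xi+O(\Delta^2)$ and $(\xi_1-\xi_2)/2=A+O(\Delta^2)$. Subtract from $\tr|\cH_0|$ the upper eigenvalues of $h$ and $\tilde h$, and also $2(\bar\xi^2+\Delta^2g^2)^{1/2}$. In the gapped case, Eq.~(\ref{low}) shows that the difference is $O(\Delta^2)$ uniformly in $\bk$. At fixed $\bk\notin\cF$, it is smooth in $(\Delta,\phi,\bQ)$, even in $\Delta$, and zero at $\Delta=0$. By dominated convergence, its integral is ${\rm const}\times\Delta^2+o(\Delta^2)$, with a constant independent of $\phi/\Delta$ and $\bQ/\Delta$. Integrating across $\cF$ also gives
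\begin{equation*}
\int\Big(\sqrt{\bar\xi^2+\Delta^2g^2}-|\bar\xi|\Big)=\Delta^2\Big[2\nu\ln\frac1\Delta+{\rm const}+o(1)\Big],\qquad
\int\big(|\xi_1|+|\xi_2|-2|\bar\xi|\big)=2\oint A^2+o(\Delta^2).
\end{equation*}
Relative to the normal state, the grand potential per site is therefore
\begin{equation}
\Omega(\Delta,\bQ)-\Omega_N=\nu\Delta^2\Big(\ln\frac{\Delta}{\Delta_*}-\frac12\Big)+\frac12\oint A^2+o(\Delta^2),\label{pw}
\end{equation}
which defines $\Delta_*=C_*e^{-1/(\nu U)}$.

The explicit terms have a strict minimum at $(\Delta_*,\bQ_*)$, and the error is locally uniform in $(\Delta,\bQ)/\Delta_*$. The relation $h_\phi(k_x,-k_y)=\sigma_zh_\phi^*(\bk)\sigma_z$ makes $\Omega$ even in $Q_y$. Minimizing locally at $Q_y=0$ thus gives an exact gapped stationary point $(\Delta_0,\bQ)$ obeying Eq.~(\ref{sol}). (Without this symmetry, one minimizes over both components of $\bQ$.) We fix this point from now on.

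\subsection*{Estimates for the reference state}
Put $E=(\xi^2+\Delta_0^2g^2)^{1/2}$ and $\zeta=\xi/E$, and define
\begin{equation*}
T=EP+\xi_+(1-P),\qquad \tilde T=E\tilde P+\xi_+(1-\tilde P).
\end{equation*}
Note that $\int E^{-1}\lesssim1/U$ and $\int E^{-2}\lesssim1/\Delta_0$. Fix $r_1$ with $r_0<r_1<1/4$. We multiply $A$ by a fixed smooth cutoff, equal to one near $\cF$ and supported so close to $\cF$ that
\begin{equation}
A_m\equiv\max|A|\leq r_1\min E\label{Am}
\end{equation}
for small $U$. We write $f=\cO(\rho)$ if $|\partial_\bk^{\,n}f|\lesssim\rho E^{-n}$ for $n=0,1,2$.

Denote the $2\times2$ blocks of the sign and modulus of $\cH_0$ by
\begin{equation*}
S_0=\sgn\cH_0=\begin{pmatrix}z&w\\ w^\dag&-\tilde z\end{pmatrix},\qquad
|\cH_0|=\begin{pmatrix}\Lambda&N\\ N^\dag&\tilde\Lambda\end{pmatrix}.
\end{equation*}
The sign of the block (\ref{low}) is $(\xi\tau_z+\Delta_0g\tau_x)/E+\cO(\Delta_0^2/E)$. Its modulus is $E$ plus $A$ times that sign, up to $\cO(\Delta_0^2)$. Undoing the unitary gives
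\begin{gather}
z=\zeta P+1-P+\cO(\Delta_0),\qquad \tilde z=\zeta\tilde P+1-\tilde P+\cO(\Delta_0),\qquad w=\frac{\Delta_0}{E}P\tilde P+\cO(\Delta_0),\label{sym1}\\
|\cH_0|=T\oplus\tilde T+AS_0+\cO(\Delta_0).\label{sym2}
\end{gather}
When projected on both sides by $P\oplus\tilde P$, the error in Eq.~(\ref{sym2}) is $\cO(\Delta_0E)$, since the low-energy block of the modulus is itself $\cO(E)$. In particular, as a quadratic form this error is $o(1)(T\oplus\tilde T)$. Away from $\cF$, all these statements follow from regular perturbation theory.

Thus $R=(N-Aw)/\Delta_0$ satisfies $R=\cO(1)$ and $PR\tilde P=\cO(E)$. With $R_2=PR(1-\tilde P)$ and $R_1=R-R_2$, we obtain
\begin{equation}
N=Aw+\Delta_0(R_1+R_2),\qquad T^{-1}R_1=\cO(1),\qquad R_2\tilde T^{-1}=\cO(1).\label{N}
\end{equation}

\section{Energy identity for an arbitrary pairing field}\label{appB}
Given a field on the box, we multiply it by $e^{-i\bQ\cdot\bj}$, extend it periodically, and call the result $\Delta$. Restoring the hopping between boxes changes the trace norm of the BdG operator by at most $CL$ per box. It is therefore enough to bound the grand potential per site $\Omega[\Delta]$ of a periodic field, uniformly in the period.

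Let $\Tr$ be the trace per site of a periodic operator, and let $\|B\|^2=\Tr B^\dag B$. Write
\begin{equation*}
S=\sgn\cH[\Delta]=\begin{pmatrix}Z&W\\ W^\dag&-\tilde Z\end{pmatrix},\qquad D_\bj=\frac U4\tr W_{\bj\bj},
\end{equation*}
with $\sgn0=1$. The fields $\Delta$ and $D$ act as multiples of the identity in spin space. Each block of $S$ has operator norm at most one, so $|D_\bj|\leq U/2$. The relation $S^2=1$ reads
\begin{equation}
Z^2+WW^\dag=1,\qquad \tilde Z^2+W^\dag W=1,\qquad ZW=W\tilde Z.\label{con}
\end{equation}
Using $\Tr|\cH|=\Tr\cH S$ and completing a square, we find
\begin{equation}
8\Omega[\Delta]={\cal E}(S)+\frac4U\|\Delta-D\|^2,\qquad {\cal E}(S)=-2\Tr(hZ+\tilde h\tilde Z)-\frac4U\|D\|^2.\label{E}
\end{equation}
For $S=S_0$, stationarity in the modulus and phase of $\Delta_0$ gives $D=\Delta_0$. Hence ${\cal E}(S_0)=8\Omega_{\rm FF}$.

The blocks of $\{|\cH_0|,S_0\}=2\cH_0$ are
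\begin{equation}
2h=\{\Lambda,z\}+Nw^\dag+wN^\dag,\quad
2\tilde h=\{\tilde\Lambda,\tilde z\}-N^\dag w-w^\dag N,\quad
2\Delta_0=\Lambda w+w\tilde\Lambda+zN-N\tilde z.\label{blocks}
\end{equation}
Let $\delta Z=Z-z$ and $\delta\tilde Z=\tilde Z-\tilde z$. The first two relations of Eqs.~(\ref{con}) and (\ref{blocks}) give
\begin{align*}
-2\Tr h\,\delta Z&=\Tr\Lambda(\delta Z^2+WW^\dag-ww^\dag)-2\re\Tr\delta Z\,wN^\dag,\\
-2\Tr\tilde h\,\delta\tilde Z&=\Tr\tilde\Lambda(\delta\tilde Z^2+W^\dag W-w^\dag w)+2\re\Tr\delta\tilde Z\,N^\dag w.
\end{align*}
The third relations give $\Tr(\Lambda ww^\dag+\tilde\Lambda w^\dag w)=(4/U)\|\Delta_0\|^2$. We now add $0=2\re\Tr X^\dag(ZW-W\tilde Z)$, with the multiplier
\begin{equation}
X=\tfrac12(AW+WA)+R_1D+DR_2 .\label{X}
\end{equation}
By Eq.~(\ref{N}), $X=N$ in the reference state. The result is the exact identity
\begin{align}
{\cal E}(S)-{\cal E}(S_0)&=\Tr\Lambda\,\delta Z^2+\Tr\tilde\Lambda\,\delta\tilde Z^2+{\cal B}+{\cal R},\label{id}\\
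{\cal B}&=\Tr(\Lambda WW^\dag+\tilde\Lambda W^\dag W)+2\re\Tr X^\dag(zW-W\tilde z)-\frac4U\|D\|^2,\nonumber\\
{\cal R}&=2\re\Tr\delta Z(WX^\dag-wN^\dag)-2\re\Tr\delta\tilde Z(X^\dag W-N^\dag w).\nonumber
\end{align}

The quadratic form ${\cal B}$ is diagonal in the pair momentum. Let $W_\bq(\bk)$ be the kernel of $W$ from $\bk'=\bk-\bq$ to $\bk$, and let $D_\bq$ be the Fourier coefficients of $D$. A prime denotes evaluation at $\bk'$. On $2\times2$ matrices $F$, with the product $\langle F_1,F_2\rangle=\tr F_1^\dag F_2$, define
\begin{equation*}
K_\bq F=\Lambda F+F\tilde\Lambda'+(A+A')(zF-F\tilde z'),\qquad
\Gamma_\bq=2-z(R_1+R_2')+(R_1+R_2')\tilde z'.
\end{equation*}
The map $K_\bq$ is Hermitian. After inserting Eq.~(\ref{sym2}), its terms containing $A$ or $A'$ have total norm at most $6A_m$. Equation~(\ref{Am}) then gives
\begin{equation}
\langle F,K_\bq F\rangle\geq[1-3r_1-o(1)]\langle F,TF+F\tilde T'\rangle.\label{Kpos}
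\end{equation}
Set $V_\bq=K_\bq^{-1}\Gamma_\bq$, and let $Y$ be the operator with kernel $Y_\bq=W_\bq-D_\bq V_\bq$. Since $\Tr D^\dag W=(2/U)\|D\|^2$, completing the square gives
\begin{equation}
{\cal B}=\sum_\bq\int\langle Y_\bq,K_\bq Y_\bq\rangle+\sum_\bq\Big[\frac8U-\chi(\bq)\Big]|D_\bq|^2,\qquad
\chi(\bq)=\int\langle\Gamma_\bq,K_\bq^{-1}\Gamma_\bq\rangle.\label{B}
\end{equation}

The smooth function $\chi$ satisfies two exact relations,
\begin{equation}
\chi(0)=8/U,\qquad\nabla\chi(0)=0.\label{ward}
\end{equation}
For the first, the last relation in Eq.~(\ref{blocks}) and $zw=w\tilde z$ give $V_0=w/\Delta_0$. Hence $\chi(0)=2\int\tr w/\Delta_0=8/U$. For the second, apply Eqs.~(\ref{E}) and (\ref{id}) to $\Delta_\bj=\Delta_0e^{i\bq\cdot\bj}$, with commensurate $\bq\to0$ at fixed $U$. Stationarity in $\bQ$ and $D_\bq=\Delta_0+O(|\bq|)$ make the left side of Eq.~(\ref{id}) $O(|\bq|^2)$. The operators $\delta Z$, $\delta\tilde Z$, $Y$, and the two parentheses in ${\cal R}$ are all $O(|\bq|)$. It follows that $\chi(0)-\chi(\bq)=O(|\bq|^2)$.

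\section{Positivity of the pair kernel}\label{appC}
Here we show that, for small $U$ and all $\bq\in[-\pi,\pi]^2$,
\begin{equation}
\chi(0)-\chi(\bq)\geq c\,\ell_\bq,\qquad \ell_\bq=\ln(1+|\bq|^2/\Delta_0^2).\label{chi}
\end{equation}
Split the matrix space into the one-dimensional part $PF\tilde P'$ and its complement. By Eqs.~(\ref{sym1})--(\ref{N}), $K_\bq\geq c$ on the complement, and the coupling between the two parts is $O(\Delta_0)$. The remaining entry of $K_\bq$ is $K^0_\bq[1+O(\Delta_0)]$, where
\begin{equation*}
K_\bq^0=E+E'+(2A+A')\zeta-(2A'+A)\zeta'.
\end{equation*}
Moreover, $\Gamma_\bq=O(1)$ and $P\Gamma_\bq\tilde P'=2P\tilde P'+O(E)$. Inverting by the Schur complement gives
\begin{equation}
V_\bq=\frac{2P\tilde P'}{K_\bq^0}+O(1),\qquad
\langle\Gamma_\bq,V_\bq\rangle=\frac{4\tr P\tilde P'}{K_\bq^0}+O(1),\label{V}
\end{equation}
uniformly in $\bk$ and $\bq$. If $|\bq|\leq p_0\Delta_0$ with fixed $p_0$, then $E$ and $E'$ are comparable. In that range, each derivative of the errors with respect to $\bk$ or $\bk'$ costs at most a factor $C/E$.

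\subsection*{Momenta of order $\Delta_0$}
Put $\bq=\Delta_0\bp$ with $|\bp|\leq p_0$. The error in Eq.~(\ref{V}) contributes $O(\Delta_0^2\int E^{-2})=O(\Delta_0)$ to the $\bp$ Hessian of $\chi$. The Hessian of the leading integrand is $O(\Delta_0^2/E^3)$. After rescaling $\xi$ by $\Delta_0g$, dominated convergence shows that the Hessian of $\chi(0)-\chi(\Delta_0\bp)$ differs by $o(1)$, uniformly in $\bp$, from that of
\begin{gather*}
I(\bp)=4\oint g^2J(y,b),\qquad y=\frac{\bv\cdot\bp}{2g},\qquad b=\frac{a}{\Delta_*g},\\
J(y,b)=\int_{-\infty}^\infty dx\left[\frac1{2\sqrt{1+x^2}}-\frac1{E_++E_-+3b(\zeta_+-\zeta_-)}\right].
\end{gather*}
Here $E_\pm=[1+(x\pm y)^2]^{1/2}$ and $\zeta_\pm=(x\pm y)/E_\pm$. Substitute $x\pm y=\sinh(\alpha\pm\beta)$, $s=\tanh\alpha$, and $\varrho=1-s^2$. At fixed $y$,
\begin{equation*}
\frac{dx}{E_++E_-}=\frac{1+\varrho^2y^2}{1+\varrho y^2}\,\frac{d\alpha}2,\qquad
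\frac{\zeta_+-\zeta_-}{E_++E_-}=\frac{\varrho^2y}{1+\varrho^2y^2},\qquad d\alpha=\frac{ds}{\varrho},
\end{equation*}
and therefore
\begin{equation}
J(y,b)=\int_0^1\frac{ds}{1+\varrho y^2}\left[s^2y^2+3\varrho by-\frac{9\varrho^3b^2y^2}{1+\varrho^2(y^2+3by)}\right].\label{J}
\end{equation}
Equation~(\ref{a}) states that $\oint g^2by=0$, so $I$ and $\nabla I$ vanish at $\bp=0$. Together with Eq.~(\ref{ward}), this gives
\begin{equation}
\chi(0)-\chi(\Delta_0\bp)=I(\bp)+o(1)|\bp|^2.\label{conv}
\end{equation}

We now bound $I$ from below. Let $J_0(y)=J(y,0)$ and $y_m=\max_\cF|y|$. The functions $s^2$ and $(1+\varrho y^2)^{-1}$ increase with $s$, whereas $\varrho$ decreases. Applying Chebyshev's integral inequality twice gives, for $n>0$,
\begin{equation*}
\int_0^1\frac{\varrho^ny^2\,ds}{1+\varrho y^2}\leq3J_0(y)\int_0^1\varrho^n\,ds.
\end{equation*}
The last integral equals $16/35$ for $n=3$ and $3\pi/16$ for $n=3/2$.

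Since $|b|\leq r<1/4$, the inner denominator in Eq.~(\ref{J}) is at least $1-9b^2/4\geq55/64$. The third term of $J$ is thus at most $14.4\,r^2J_0(y)$ in modulus. From the integrand of the second term we may subtract $3\varrho by/(1+\varrho y_m^2)$, which does not contribute to $I$. What remains obeys
\begin{equation*}
\left|\frac{3\varrho^2by\,(y_m^2-y^2)}{(1+\varrho y^2)(1+\varrho y_m^2)}\right|\leq\frac{3r}2\,\frac{\varrho^{3/2}(y_m^2-y^2)}{1+\varrho y_m^2}.
\end{equation*}
Its $s$ integral is at most $(27\pi/32)\,r\,(1-y^2/y_m^2)J_0(y_m)$, where $27\pi/32<2.66$. Finally, $J_0(y)\geq(y^2/y_m^2)J_0(y_m)$ and $\oint g^2y^2\geq2\nu\lambda y_m^2$. Therefore
\begin{equation*}
I(\bp)\geq8\nu\lambda\big[1-14.4\,r^2-2.66\,r(1/\lambda-1)\big]J_0(y_m).
\end{equation*}
By Eq.~(\ref{crit}), the bracket has a positive lower bound for $r\leq r_0$. Since $y_m\geq c|\bp|$, Eq.~(\ref{conv}) proves Eq.~(\ref{chi}) for $|\bq|\leq p_0\Delta_0$, for any fixed $p_0$.

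\subsection*{Larger momenta}
Replacing $K_\bq^0$ by $E+E'$ changes $\chi$ by $O(\Delta_0\int E^{-2})=O(1)$. Thus
\begin{equation}
\chi(\bq)=4\int\frac{\tr P\tilde P'}{E+E'}+O(1),\qquad \chi(0)=\int\Big(\frac{g^2}{E}+\frac{g'^2}{E'}\Big)+O(1).\label{large}
\end{equation}
Both $g'^2$ and $\tr P\tilde P'$ equal $g^2+O(|\bq|)$, so
\begin{equation*}
\chi(0)-\chi(\bq)\geq\int\frac{g^2(E-E')^2}{EE'(E+E')}-C|\bq|\ln\frac1{\Delta_0}-C.
\end{equation*}
Suppose that $p_0\Delta_0\leq|\bq|\leq q_0$, with $q_0$ small and $p_0$ large. There is an arc of $\cF$ of length at least $c$ on which $|\bv\cdot\bq|\geq c|\bq|$. Near this arc, $E'\geq2E$ whenever $|\xi|$ is below a small fixed multiple of $|\bq|$. The integrand there is at least $g^2/(6E)$, so the integral is at least $c\ln(|\bq|/\Delta_0)-C$. Also $|\bq|\ln(1/\Delta_0)\leq q_0\ln(|\bq|/\Delta_0)+1$. Choosing first $q_0$ and then $p_0$ proves Eq.~(\ref{chi}) in this range.

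Finally, let $|\bq|\geq q_0$. The analytic curves $\cF$ and $\cF+\bq$ cannot coincide, because $\cF$ is contractible. They therefore meet in finitely many points. By compactness, the length of the part of $\cF$ where $|\xi'|\leq\epsilon$ tends to zero with $\epsilon$, uniformly in such $\bq$. Hence $\int(E+E')^{-1}=o(\ln(1/\Delta_0))$. Since $\chi(0)=8\nu\ln(1/\Delta_0)+O(1)$, Eq.~(\ref{large}) completes the proof of Eq.~(\ref{chi}).

\section{Control of the nonlinear terms}\label{appD}
We bound ${\cal R}$ in terms of
\begin{equation*}
\cG=\cG_0+\sum_\bq\ell_\bq|D_\bq|^2,\qquad
\cG_0=\|T^{1/2}\delta Z\|^2+\|\tilde T^{1/2}\delta\tilde Z\|^2+\|T^{1/2}Y\|^2+\|Y\tilde T^{1/2}\|^2.
\end{equation*}
In particular, $\|\delta Z\|^2+\|\delta\tilde Z\|^2\lesssim\cG/\Delta_0$. Write $\psi=D/\Delta_0=|\psi|u$, where $|u_\bj|=1$ and $u_\bj=1$ at zeros of $\psi$. We repeatedly use the identity $\|\varphi f\|^2=\|f\varphi\|^2=\overline{|\varphi|^2}\int\tr f^\dag f$, valid for a scalar field $\varphi_\bj$ and a matrix function $f(\bk)$. The bar denotes the spatial mean.

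\subsection*{Rigidity of the modulus}
Equation~(\ref{V}) shows that $TV_\bq$ and $V_\bq\tilde T'$ are bounded. For $|\bq|\leq\Delta_0$, their derivatives are $O(1/\Delta_0)$. Hence
\begin{equation*}
|T(V_\bq-V_0)|+|(V_\bq-V_0')\tilde T'|\lesssim\min(|\bq|/\Delta_0,1)\lesssim\ell_\bq^{1/2}.
\end{equation*}
The kernels of $w\psi$ and $\psi w$ are $D_\bq V_0$ and $D_\bq V_0'$. It follows that
\begin{equation}
\|T^n(W-w\psi)\|^2+\|(W-\psi w)\tilde T^n\|^2\lesssim\frac{\cG}{\Delta_0},\ \ \frac{\cG}{U},\ \ \cG\qquad\text{for }n=0,\ \tfrac12,\ 1,\label{Wpsi}
\end{equation}
respectively. With $\varphi=1/(1+|\psi|)$, direct expansion gives
\begin{equation*}
(|\psi|-1)ww^\dag=\varphi(WW^\dag-ww^\dag)-\varphi(W-\psi w)W^\dag-\varphi\psi w(W-\psi w)^\dag-\varphi\psi[ww^\dag,\psi^\dag].
\end{equation*}
Both $\varphi$ and $\varphi\psi$ are bounded by one, and each term on the right has squared norm $O(\cG/\Delta_0)$. For the first, we use $WW^\dag-ww^\dag=z^2-Z^2$. For the next two, we use Eq.~(\ref{Wpsi}). For the last, Eq.~(\ref{sym1}) gives $|ww^\dag-(ww^\dag)'|\lesssim\ell_\bq^{1/2}\Delta_0(1/E+1/E')$. Since $\int\tr(ww^\dag)^2\geq c\Delta_0$, we conclude that
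\begin{equation}
\|D-\Delta_0u\|^2=2\,\overline{(|D|-\Delta_0)^2}\lesssim\cG.\label{rigid}
\end{equation}

We need one consequence of this bound. Let $B$ have operator norm at most two, and suppose that $\|B\tilde T^{1/2}\|^2\lesssim\cG/U$. Let $\Theta(\bk)$ be the indicator of $E<\sqrt U$, a set of measure $O(\sqrt U)$. Since $|D_\bj-\Delta_0u_\bj|\leq U$,
\begin{equation}
\|BD^\dag\|\leq\Delta_0\|B\|+2\|\Theta(D-\Delta_0u)^\dag\|+U\|B(1-\Theta)\|\lesssim U^{1/4}\cG^{1/2}.\label{mult}
\end{equation}
The same holds with $T$ in place of $\tilde T$, or $D$ in place of $D^\dag$.

\subsection*{Interband terms}
By Eqs.~(\ref{N}) and (\ref{X}), $R_1$ enters ${\cal R}$ through the two traces
\begin{equation*}
\Tr\big[R_1^\dag\delta Z\,(WD^\dag-\Delta_0w)\big],\qquad
\Tr\big[\delta\tilde Z\,(D^\dag R_1^\dag W-\Delta_0f)\big],\qquad f=R_1^\dag w=\cO(\Delta_0).
\end{equation*}
In the first trace, $\|R_1^\dag\delta Z\|\lesssim\|T\delta Z\|\lesssim\cG^{1/2}$, and
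\begin{equation*}
WD^\dag-\Delta_0w=(W-uw)D^\dag+\Delta_0[u,w]u^\dag+uw(D-\Delta_0u)^\dag.
\end{equation*}
We have $\|w\|^2\lesssim\Delta_0$ and $\|w\tilde T^{1/2}\|^2\lesssim\Delta_0^2/U$. Equations~(\ref{Wpsi}) and (\ref{rigid}) then show that $B=W-uw$ satisfies the hypotheses of Eq.~(\ref{mult}). They also bound the other two terms in norm by $C(\Delta_0\cG)^{1/2}$. The first trace is therefore $O(U^{1/4}\cG)$.

In the second trace we write
\begin{equation*}
D^\dag R_1^\dag W-\Delta_0f=D^\dag\big\{R_1^\dag(W-w\psi)+[f,\psi]+(\psi-u)f\big\}+(|D|-\Delta_0)f.
\end{equation*}
The braces have norm $O(\cG^{1/2})$, by Eqs.~(\ref{Wpsi}) and (\ref{rigid}) and the bound $|f-f'|\lesssim\Delta_0\ell_\bq^{1/2}$. Equation~(\ref{mult}) applies to $B=\delta\tilde Z$. The last term contributes at most $C\Delta_0\cG^{1/2}\|\delta\tilde Z\|\lesssim\Delta_0^{1/2}\cG$. Thus the second trace is also $O(U^{1/4}\cG)$.

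The terms containing $R_2$ obey the same bounds. They follow from the exchange $Z\leftrightarrow\tilde Z$, $T\leftrightarrow\tilde T$, $R_1\leftrightarrow R_2^\dag$, with $W$, $w$, and $D$ replaced by their adjoints.

\subsection*{Mismatch terms}
The terms containing $A$ are not small, and we keep their constants. Equation~(\ref{con}) gives $WW^\dag-ww^\dag=-(Z\,\delta Z+\delta Z\,z)$, and similarly for $W^\dag W$. Hence this part of ${\cal R}$ equals
\begin{align*}
{\cal R}_A={}&-2\Tr Az\,\delta Z^2+2\Tr A\tilde z\,\delta\tilde Z^2-2\Tr A\,\delta Z\,Z\,\delta Z+2\Tr A\,\delta\tilde Z\,\tilde Z\,\delta\tilde Z\\
&+\re\Tr\delta Z\,W[A,W^\dag]+\re\Tr\delta\tilde Z\,[A,W^\dag]W.
\end{align*}
The third and fourth terms together are at most $2A_m(\|\delta Z\|^2+\|\delta\tilde Z\|^2)$ in modulus.

For the commutators, we use $|A-A'|\lesssim\Delta_0|\bq|$ and $\int|V_\bq|^2\lesssim1/\Delta_0$. Concavity of the logarithm gives $|\bq|^2\lesssim U\ell_\bq$ on the Brillouin zone. Therefore
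\begin{equation*}
\|[A,W]\|\leq2A_m\|Y\|+C(U\Delta_0\cG)^{1/2}.
\end{equation*}
The second line of ${\cal R}_A$ is then at most $A_m(\|\delta Z\|^2+\|\delta\tilde Z\|^2+2\|Y\|^2)+CU^{1/2}\cG$ in modulus.

We now collect the terms of Eq.~(\ref{id}). By Eqs.~(\ref{Am}) and (\ref{sym2}), the coefficient of $\delta Z^2$ is bounded below by
\begin{equation*}
\Lambda-2Az-3A_m\geq T-Az-3A_m-o(1)T\geq[1-4r_1-o(1)]T.
\end{equation*}
The same bound with $\tilde T$ holds for $\delta\tilde Z^2$. Subtracting $2A_m\|Y\|^2$ from Eq.~(\ref{Kpos}) leaves the same prefactor for $Y$. With Eqs.~(\ref{B}), (\ref{ward}), and (\ref{chi}), we arrive at
\begin{equation*}
{\cal E}(S)-{\cal E}(S_0)\geq(1-4r_1)\cG_0+c\sum_\bq\ell_\bq|D_\bq|^2-o(1)\cG.
\end{equation*}
Since $r_1<1/4$, Eq.~(\ref{E}) yields, for small $U$,
\begin{equation}
8(\Omega[\Delta]-\Omega_{\rm FF})\geq c\,\cG+\frac4U\|\Delta-D\|^2.\label{final}
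\end{equation}
By Eq.~(\ref{rigid}) and $|\bq|^2\lesssim\ell_\bq$, $\cG$ bounds the mean squares of $|D|-\Delta_0$ and of the nearest-neighbor differences of $D$, up to a constant. The last term of Eq.~(\ref{final}) transfers both bounds to $\Delta$. Restoring the factor $e^{i\bQ\cdot\bj}$ and the boundary term proves Eq.~(\ref{main}).

\end{widetext}

\end{document}
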